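\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title{$2$-graph models for non-simple AH algebras of real rank zero}
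\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an AH algebra of real rank zero and bounded dimension is Morita equivalent to the $C^*$-algebra of a row-finite $2$-graph if and only if its $K_1$-group is torsion-free. No hypothesis is made on its ideals. In particular, every A$\TT$ algebra of real rank zero is Morita equivalent to a $2$-graph algebra.

Our $2$-graphs are towers containing cyclic coverings of arbitrarily large order, and their path groupoids are principal. We identify their algebras by means of a rigidity theorem for non-simple $C^*$-algebras of real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras of directed graphs provide combinatorial models for two of the classes that have been classified by $K$-theory. Up to Morita equivalence, they include the UCT Kirchberg algebras with free $K_1$-group \cite{Sz} and all AF algebras \cite{Dr}. The second result has no simplicity hypothesis, so it reproduces every ideal structure that an AF algebra can have. Among stably finite algebras of real rank zero, however, graphs can do no more: a cycle produces either an infinite projection or a corner isomorphic to $C(\TT)$.

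Higher-rank graphs \cite{KP} go further. The rank-2 Bratteli diagrams of Pask, Raeburn, R{\o}rdam and Sims \cite{PRRS} yield many A$\TT$ algebras of real rank zero, although only ones in which $K_1$ embeds in $K_0$ with torsion cokernel. Kumjian, Pask and Sims \cite{KPS} assembled towers of coverings of $k$-graphs into $(k+1)$-graphs, and so obtained $3$-graph models for further A$\TT$ algebras. These results raise the question of which stably finite algebras have higher-rank graph models, and what rank is needed.

The natural class in which to ask this consists of the AH algebras of real rank zero and bounded dimension. It contains the AF algebras and the A$\TT$ algebras classified by Elliott \cite{El}, and it was classified, without any simplicity hypothesis, by D\u{a}d\u{a}rlat and Gong \cite{DG}. General groupoid models are known for simple classifiable algebras \cite{Pu, Li, IR}, and for certain non-simple inductive limits and extensions \cite{RT, Ext}. A $k$-graph model is a more restrictive thing, since it carries a gauge action with AF fixed-point algebra.

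The purpose of this paper is to settle the question for $2$-graphs throughout this class. We prove (Theorem~\ref{thm:main}) that \emph{an AH algebra of real rank zero and bounded dimension is Morita equivalent to a $2$-graph algebra if and only if its $K_1$-group is torsion-free}. So the theorem of \cite{Dr} extends from AF algebras to all A$\TT$ algebras of real rank zero when graphs are replaced by $2$-graphs.

\medskip

The construction is suggested by the following example. The simple A$\TT$ algebra with $K_0=\ZZ[\frac12]$ and $K_1=\ZZ[\frac13]$ has no rank-2 Bratteli diagram. There, $K_1$ is carried by cycles, and the degrees of these cycles tie it to $K_0$. We use $2$-graphs with no cycles. Their $K$-groups are the cokernel and kernel of $1-t$ on an ordered module over $R=\ZZ[t,t^{-1}]$. On the module $R[(t-1)^{-1}]/R$, the map $1-t$ is surjective with kernel $\ZZ$. Infinitesimal copies of this module therefore create $K_1$ while leaving $K_0$ unchanged.

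Two difficulties arise when the algebra is not simple. First, a subquotient isomorphic to the compact operators must correspond to a copy of $R$ on which $t$ shifts disjoint atoms, and such subquotients may accumulate at places where $K_1$ is nonzero. Second, the $2$-graph algebra is not visibly an AH algebra, so the theorem of \cite{DG} does not apply to it.

In Section~\ref{sec:graphs} we associate a $2$-graph to a suitable ordered module (Proposition~\ref{prp:graph}). In Section~\ref{sec:algebras} we show that its $C^*$-algebra has real rank zero. In Section~\ref{sec:rigid} we isolate a local approximation property of these algebras, and prove an isomorphism theorem for algebras which have it (Theorem~\ref{thm:rigid}). In Section~\ref{sec:K} we build a module from an AH system, together with a homomorphism from the $2$-graph algebra to the limit (Theorem~\ref{thm:theta}). In Section~\ref{sec:AH} we deduce the approximation property for non-simple AH algebras from the classification of \emph{simple} algebras, and prove the main theorem. Section~\ref{sec:examples} contains examples.

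Several of our techniques are borrowed. The realisation of $K$-groups as the kernel and cokernel of $1-t$ on a dimension group goes back to R{\o}rdam \cite{R1}. Lemma~\ref{lem:berg} is a form of Berg's technique, used as by Evans and Kishimoto \cite{EK}. The use of almost commuting matrices to obtain real rank zero follows An and Liu \cite{AL2}. The replacement of connecting maps by model maps with the same $KK$-classes comes from \cite{El, EG}; see also \cite{ALL}.

\section{$2$-graphs associated to ordered modules}\label{sec:graphs}

We follow the conventions of \cite{KP}, so all $k$-graphs are row-finite and have no sources. Edges of degree $e_1$ are \emph{blue} and edges of degree $e_2$ are \emph{red}. The ring $R=\ZZ[t,t^{-1}]$ is ordered coefficientwise. A \emph{dimension group} is a countable, directed, unperforated ordered group with Riesz interpolation.

\begin{dfn}
An \emph{ordered module} is an $R$-module $M$ which is a partially ordered group with $tM^+=M^+$. A positive module map $\varphi$ \emph{has towers of height $n$} if
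\[
\varphi=\sum_{l\in\{n,n+1\}}\ \sum_{i\in\ZZ/l}\eta_{l,i},
\]
where the $\eta_{l,i}$ are positive group homomorphisms with $\eta_{l,i+1}(tx)=t\,\eta_{l,i}(x)$. A \emph{Rokhlin module} is a direct limit $M=\varinjlim(M_n,\varphi_n)$ of ordered modules such that each $\varphi_n$ has towers of height $n$, and $M$ is a nonzero dimension group.
\end{dfn}

\begin{dfn}
A $2$-graph $\Lambda$ is \emph{layered} if $\Lambda^0$ is a disjoint union of finite sets $W_1,W_2,\dots$, called \emph{levels}, and each edge with range in $W_n$ has source in $W_{n+1}$. We then define $\bl_n,\rd_n:\ZZ W_n\to\ZZ W_{n+1}$ by $\bl_nv=\sum_{e\in v\Lambda^{e_1}}s(e)$ and $\rd_nv=\sum_{e\in v\Lambda^{e_2}}s(e)$.

A \emph{band of height $m$ at level $n$} is a labelling of $W_{n+1}\cup W_{n+2}$ by pairs $(l,i)$, with $l\in\{m,m+1\}$ and $i\in\ZZ/l$, which has the following property. If an edge has range in $W_{n+1}$ with label $(l,i)$, then its source has label $(l,i)$ if the edge is blue, and $(l,i+1)$ if it is red.
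\end{dfn}

Our bands will be cut out of $m$-fold and $(m+1)$-fold cyclic coverings.

\begin{prop}\label{prp:graph}
Let $M$ be a Rokhlin module. There are a layered $2$-graph $\Lambda$ and positive homomorphisms $X_n:\ZZ W_n\to M$ such that:
\begin{enumerate}
\item $X_{n+1}\bl_n=X_n$ and $X_{n+1}\rd_n=tX_n$;
\item $M^+=\bigcup_nX_n(\NN W_n)$, and each element of $\ker X_n$ is annihilated by $\bl_{n'}\cdots\bl_n$ for some $n'$; and
\item for each $N$ there is a band of height at least $N$ at a level at least $N$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct nonnegative matrices satisfying (1) and
\begin{equation}\label{eq:commute}
\bl_n\rd_{n-1}=\rd_n\bl_{n-1},
\end{equation}
with $X_nv\neq0$ for every vertex $v$. Start with one vertex, mapping to any nonzero element of $M^+$. Given the first $n$ levels, we can extend in two ways. In both, we finish by deleting the new vertices which map to $0$ in $M$. By positivity, this preserves (1) and \eqref{eq:commute}.

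\emph{Step A.} Fix $y\in M^+$, and consider the positive map
\[
\ZZ W_n\oplus\ZZ W_n\oplus\ZZ\to M,\qquad(\xi,\zeta,k)\mapsto X_n\xi+tX_n\zeta+ky .
\]
By Shen's lemma \cite{EHS}, it factors as a positive map with the same kernel into some $\ZZ W_{n+1}$, followed by a positive map $X_{n+1}$. Let $\bl_n$ and $\rd_n$ be the restrictions of the first map to the first two summands. Then (1) holds, $\ker\bl_n=\ker X_n$, and $y\in X_{n+1}(\NN W_{n+1})$. Since $(\rd_{n-1}\xi,-\bl_{n-1}\xi,0)$ lies in the kernel, \eqref{eq:commute} holds.

\emph{Step B.} Perform Step A twice provisionally, obtaining levels $W',W''$ and matrices $\bl',\rd',\bl'',\rd''$. For some $m\ge n$, the images in $M$ of the vertices $w\in W_n\cup W'\cup W''$ lift to elements $x_w\in M_m^+$ which satisfy the relations (1) in $M_m$. Let $\eta_{l,i}$ be the towers of $\varphi_m$, regarded as maps into $M$. Let $W_{n+1}$ and $W_{n+2}$ consist of the triples $(w,l,i)$ with $w\in W'$ and $w\in W''$ respectively, and send $(w,l,i)$ to $\eta_{l,i}(x_w)$. Put $\Sigma w=\sum_{l,i}(w,l,i)$, and define
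\begin{align*}
\bl_n&=\Sigma\bl', & \bl_{n+1}(w,l,i)&=(\bl''w,l,i),\\
\rd_n&=\Sigma\rd', & \rd_{n+1}(w,l,i)&=(\rd''w,l,i+1).
\end{align*}
The defining properties of the $\eta_{l,i}$ give (1). Since $\bl_{n+1}\Sigma=\Sigma\bl''$ and $\rd_{n+1}\Sigma=\Sigma\rd''$, we also have \eqref{eq:commute}. The new levels form a band of height $m$.

Now alternate the two steps, letting $y$ run through $M^+$. By \eqref{eq:commute}, any two vertices are joined by equally many blue-red and red-blue paths. Any choice of bijections between these defines a $2$-graph \cite[Section~6]{KP}. It has no sources by (1), because each $X_nv\ne0$.
\end{proof}

\begin{lem}\label{lem:principal}
The path groupoid of the $2$-graph in Proposition~\ref{prp:graph} is principal.
\end{lem}
\begin{proof}
Let $x$ be an infinite path with $\sigma^px=\sigma^qx$. Comparing levels gives $p_1+p_2=q_1+q_2$. Choose a band of height greater than $|p_2-q_2|$ at a level $n$ beyond that of $x(p)$. If $x(k)\in W_{n+1}$ has label $(l,i)$, then $(l,i-k_2)$ does not depend on $k$, as one sees by comparing both $x(k)$ and $x(k+e_1-e_2)$ with $x(k+e_1)$. Since $x(p+k)=x(q+k)$ for all $k$, we get $p_2\equiv q_2\pmod l$. Hence $p=q$.
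\end{proof}

\section{$C^*$-algebras associated to ordered modules}\label{sec:algebras}

Fix a Rokhlin module $M$, and let $\Lambda$ be as in Proposition~\ref{prp:graph}. Let $\Gamma$ be the skew product of $\Lambda$ by the red degree. Its vertices are the pairs $(v,j)\in\Lambda^0\times\ZZ$, and passing from the range of a path to its source increases $j$ by the red degree. Put $D=C^*(\Gamma)\otimes\Kk$, and let $\alpha$ be the automorphism induced by $j\mapsto j-1$. By \cite[Theorem~5.7]{KP},
\[
B(M):=D\rtimes_\alpha\ZZ\cong C^*(\Lambda)\otimes\Kk .
\]
We write $B$ for $B(M)$, and $u$ for the unitary multiplier implementing $\alpha$.

\begin{lem}\label{lem:towers}
The algebra $D$ has a dense $\alpha$-invariant subalgebra $D_\infty$ which is a directed union of finite-dimensional $C^*$-algebras. There is an order isomorphism $K_0(D)\cong M$ under which $\alpha_*=t$.

Moreover, given a finite set $\Ff\subset D_\infty$ and $N\in\NN$, there are $m\ge N$ and mutually orthogonal projections $E_{l,i}$ in the multiplier algebra of $D$, indexed by $l\in\{m,m+1\}$ and $i\in\ZZ/l$, such that:
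\begin{enumerate}
\item $\alpha(E_{l,i})=E_{l,i+1}$ and $E_{l,i}D_\infty\subset D_\infty$; and
\item the $E_{l,i}$ commute with $\Ff$, and their sum acts as the identity on $\Ff$.
\end{enumerate}
\end{lem}

We call these projections \emph{towers for $\Ff$}. By (1), they are also towers for each $\alpha^j(\Ff)$.

\begin{proof}
For $k\in\ZZ^2$ with $n:=k_1+k_2\ge1$, let $D_k$ be the span of the $s_\mu s_\nu^*$ such that $\mu,\nu\in\Gamma$ have a common source in $W_n\times\{k_2\}$. Two such paths with the same range have the same degree. So $D_k$ is finite-dimensional, with $K_0(D_k)=\ZZ W_n$. The Cuntz--Krieger relations give inclusions of $D_k$ in $D_{k+e_1}$ and $D_{k+e_2}$, with multiplicity matrices $\bl_n$ and $\rd_n$. Also $\alpha(D_k)=D_{k+e_1-e_2}$. Put $D_\infty=\bigcup_{k,j}D_k\otimes M_j(\CC)$. By Proposition~\ref{prp:graph}(1) and~(2), the maps $t^{-k_2}X_n:K_0(D_k)\to M$ induce the required isomorphism.

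Choose a band of height $m\ge N$ at a level $n$ so large that $\Ff$ involves only paths in the first $n$ levels. If $w$ has label $(l,i)$, give the vertex $(w,j)$ of $\Gamma$ the \emph{type} $(l,i-j)$. Edges between levels $n+1$ and $n+2$ preserve types. For a type $c$ and a vertex $z$ of $\Gamma$ at level $n'\le n$, choose $k\in\NN^2$ with $k_1+k_2=n+1-n'$, and put
\[
E_c^z=\sum\{s_\mu s_\mu^*:\mu\in z\Gamma^k,\ s(\mu)\text{ has type }c\}.
\]
This sum is unchanged when $k$ is replaced by $k+e_1$ or by $k+e_2$, so it does not depend on $k$. Hence $s_\lambda E_c^{s(\lambda)}=E_c^{r(\lambda)}s_\lambda$ for every path $\lambda$ in the first $n$ levels. The strict sums $E_c=\sum_zE_c^z\otimes1$ have the required properties.
\end{proof}

\begin{prop}\label{prp:rr0}
The algebra $B$ has real rank zero and nuclear dimension at most one. Every projection in $B$ is equivalent to a projection in $D$.
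\end{prop}

The proof uses Lin's theorem \cite{L2}: almost commuting self-adjoint contractions in a matrix algebra are close to commuting ones, uniformly in the size of the matrices. The same then holds in every AF algebra.

\begin{lem}\label{lem:cut}
For $b\ge1$ and $\e>0$ there is $L\ge 4b$ with the following property. Let $f_1,\dots,f_L$ be projections with sum $1$ in a unital AF algebra, and let $h$ be a self-adjoint contraction with $f_ihf_j=0$ for $|i-j|>b$. Then there is a projection $P$ with $\|[P,h]\|<\e$ and
\[
f_1+\dots+f_b\le P\le f_1+\dots+f_{L-b}.
\]
\end{lem}
\begin{proof}
Put $X=\sum_i(i/L)f_i$, so that $\|[X,h]\|\le b(b+1)/L$. Given $\delta>0$, for large $L$ there are commuting self-adjoint elements $X',h'$ of a finite-dimensional subalgebra within $\delta$ of $X,h$. Let $P'=\chi_{(-\infty,1/2]}(X')$. Then $\|[P',h]\|\le2\delta$. The usual estimate for spectral projections of separated intervals shows that $(1-P')\chi_{[0,1/4]}(X)$ and $P'\chi_{[3/4,1]}(X)$ have norm at most $4\delta$. For small $\delta$, a small perturbation of $P'$ is therefore as required.
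\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rr0}]
Let $h=\sum_{|j|\le b}d_ju^j$ be a contraction with $d_j\in D_\infty$. Choose a projection $f\in D_\infty$ with $fhf=h$, and towers of large height for $f$ and the $d_j$. The projections $\sum_iE_{l,i}$ commute with $h$, so we may work with one value of $l$ at a time. Write $E_i=E_{l,i}$. For an interval $J\subset\ZZ$ with at most $l-b$ points, put $E_J=\sum_{i\in J}E_i$ and
\[
B_J=\overline{\operatorname{span}}\{E_i\,d\,u^{i-i'}E_{i'}:i,i'\in J,\ d\in D\}\cong M_{|J|}(E_0DE_0).
\]
This is an AF algebra containing $E_JhE_J$ and the $fE_i$ for $i\in J$. Its projections are equivalent in $B$ to projections in $D$.

Suppose that $h=h^*$. Take $L$ from Lemma~\ref{lem:cut}, and assume that $l\ge2L+2b$. Apply the lemma to the compressions of $h$ to $J_1=[1,L]$ and $J_2=[L+b+1,2L+b]$, with $f_i=fE_i$. This gives projections $P_1\le fE_{J_1}$ and $P_2\le fE_{J_2}$. Put
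\[
P=(fE_{J_1}-P_1)+fE_{[L+1,L+b]}+P_2,\qquad Q=fE_{[1,l]}-P .
\]
Consider an entry $E_ihE_{i'}\neq0$ whose indices are not both in $J_1$ or both in $J_2$. Then $P$ acts as the same scalar on $fE_i$ and on $fE_{i'}$. Hence $\|[P,h]\|<\e$, and $hE_{[1,l]}$ is within $\e$ of $PhP+QhQ$. Now $P$ and $PhP$ belong to $B_{[1,2L+b]}$, while $Q$ and $QhQ$ belong to $B_{[L+b+1,l+L]}$. So $h$ is close to a sum of self-adjoint elements of mutually orthogonal AF algebras. This proves real rank zero. Applied to an $h$ close to a given projection, it also proves the last assertion.

For the nuclear dimension, choose slowly varying functions $g_1,g_2:\ZZ/l\to[0,1]$ with $g_1^2+g_2^2=1$, each supported in an interval $J$ as above. Put $F_k=\sum_ig_k(i)E_i$. Then $hE_{[1,l]}$ is close to $F_1hF_1+F_2hF_2$, and each term lies in the corresponding $B_J$. There is a conditional expectation of $E_JBE_J$ onto $B_J$, obtained by averaging the dual action composed with $\Ad(\sum_{i\in J}z^{-i}E_i)$. So the identity of $B$ is approximated by sums of two completely positive contractions into AF subalgebras.
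\end{proof}

The Pimsner--Voiculescu sequence \cite[Section~10.2]{Bl} shows that the index map $\partial$ of the Toeplitz extension identifies $K_1(B)$ with $\ker(1-t)\subset M$. We need explicit unitaries for these classes. Let $x,x'\in M^+$ satisfy $t(x-x')=x-x'$. Choose projections $f,f'\in D_\infty$ of classes $x,x'$ which lie under orthogonal projections of $1\otimes\Kk$. Choose a partial isometry $v\in D_\infty$ from $\alpha(f)+f'$ to $f+\alpha(f')$. Then
\begin{equation}\label{eq:unitary}
U(x,x')=v(uf+f'u^*)
\end{equation}
is a unitary in the corner of $B$ determined by $f+\alpha(f')$. Replacing $u$ by the Toeplitz isometry gives a partial isometry whose defect projections have classes $tx$ and $tx'$. So, with a suitable choice of sign for $\partial$,
\begin{equation}\label{eq:index}
\partial[U(x,x')]=x-x'.
\end{equation}

\section{Rigidity}\label{sec:rigid}

In this section we give a criterion for two non-simple algebras of real rank zero to be isomorphic. We write $\Ff\subset_\e\Ss$ if every element of $\Ff$ is within $\e$ of $\Ss$, and $U_0$ for the identity component of a unitary group.

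We use the following facts about an algebra $C$ of real rank zero. Projections lift from quotients, so $K_1(pCp)\to K_1(C)$ is injective for every projection $p$. Every element of $U_0(pCp)$ is a limit of unitaries with finite spectrum \cite{L1}, and so is joined to $p$ by a path of length less than $4$. If $C$ also has cancellation of projections, then it has stable rank one, and $U(pCp)/U_0(pCp)=K_1(pCp)$; see \cite{Bl}.

\begin{dfn}
Let $G\subset H$ be finite-dimensional $C^*$-algebras, and let $\beta:G\to H$ be an injective homomorphism. The \emph{block} $\Pp=\Pp(G,H,\beta)$ is the universal $C^*$-algebra generated by $H$ and a partial isometry $y$ such that
\[
y^*y=1_G,\qquad yy^*=\beta(1_G),\qquad yg=\beta(g)y\quad(g\in G).
\]
Its \emph{generators} are $y$ and a system of matrix units for $H$.

Homomorphisms $\rho,\rho':\Pp\to C$ are \emph{directly linked} if they agree on $H$, and $\rho(y)^*\rho'(y)$ lies in $U_0$ of the commutant of $\rho(G)$ in $\rho(1_G)C\rho(1_G)$. They are \emph{linked} if $\Ad U\circ\rho$ and $\rho'$ are directly linked for some unitary $U$ in the unitisation $\widetilde C$.
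\end{dfn}

Linkage is an equivalence relation, and homomorphisms which are close enough on the generators are linked. Finite-dimensional algebras are blocks (take $G=0$), and finite direct sums of blocks are blocks. Blocks are \emph{weakly stable}: if $\rho$ maps the generators close enough to a subalgebra $C_0$, then $\rho$ is close on the generators to a homomorphism into $C_0$. To see this, first move $H$ into $C_0$. Then average an approximant of $\rho(y)$ so that it intertwines $G$ and $\beta(G)$ exactly, and take its polar part.

For a stable $C^*$-algebra $C$, let $\Pi(C)$ be the groupoid whose objects are the projections in $C$ and whose morphisms are the homotopy classes of partial isometries between them. It is symmetric monoidal under direct sum, and its isomorphism classes form the Murray--von Neumann semigroup $V(C)$.

Index the summands of $G$ by $v$ and those of $H$ by $w$. Let $\iota_{wv}$ and $\beta_{wv}$ be the multiplicities of the inclusion and of $\beta$. A homomorphism $\rho:\Pp\to C$ determines a \emph{diagram} in $\Pi(C)$. This consists of the images $p_w$ of minimal projections of $H$, together with the morphisms
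\[
\textstyle\bigoplus_w\iota_{wv}\,p_w\longrightarrow\bigoplus_w\beta_{wv}\,p_w
\]
obtained by restricting $\rho(y)$ to minimal projections of $G$. The identifications needed here are made inside $H$, so they are unique up to homotopy. Since $C$ is stable, every diagram arises up to isomorphism, and partial isometries in $C$ extend to unitaries in $\widetilde C$. Hence
\begin{equation}\label{eq:diagrams}
\parbox{0.85\textwidth}{\emph{linkage classes of homomorphisms $\Pp\to C$ correspond bijectively to isomorphism classes of diagrams in $\Pi(C)$.}}
\end{equation}

\begin{dfn}
A finite subset $\Ss$ of a block $\Pp$ is \emph{$\e$-rigid} if, whenever $C$ has real rank zero and $\rho,\rho':\Pp\to C$ are directly linked, there is a unitary $z\in\rho(1)C\rho(1)$ with $\|z\rho(x)z^*-\rho'(x)\|\le\e$ for all $x\in\Ss$.

A $C^*$-algebra $A$ is \emph{locally rigid} if for each finite $\Ff\subset A$ and $\e>0$ there are a block $\Pp$, an $\e$-rigid set $\Ss\subset\Pp$ and a homomorphism $\rho:\Pp\to A$ with $\Ff\subset_\e\rho(\Ss)$.
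\end{dfn}

For $B=B(M)$ we use the blocks $\Pp(G,H,\alpha)$, where $G\cup\alpha(G)\subset H\subset D_\infty$. Each maps to $B$ by $y\mapsto u1_G$, and to any larger such block by $y\mapsto y1_G$.

\begin{lem}\label{lem:berg}
Let $F\subset D_\infty$ be a finite-dimensional $C^*$-algebra, let $\Ss$ be a finite set of $*$-polynomials in the elements of $F$ and $y1_F$, and let $\e>0$. Then $\Ss$ is $\e$-rigid in $\Pp(G,H,\alpha)$ for all sufficiently large $G$. In particular, $B(M)$ is locally rigid.
\end{lem}
\begin{proof}
Let $F_1=C^*(F\cup\alpha(F))$, and choose towers for $F_1$ of large height $m$. Put
\[
K_l=C^*\big(\alpha^{-j}(F_1):0\le j\le m+1\big)\,E_{l,0}\qquad(l=m,m+1).
\]
Let $G$ contain $\alpha^j(K_l)$ for both $l$ and all $0\le j\le m+1$. Note that $\alpha^j(K_l)$ contains $F_1E_{l,j}$ for these $j$, so that $F_1\subset G$.

Let $\rho,\rho'$ be directly linked. We suppress them on $H$, and write $y,y'$ for $\rho(y),\rho'(y)$. Fix $l$, and let $f$ be the unit of $K_l$. For $0\le j\le l$, the elements $Y_j=y^jf$ and $Y'_j=y'^jf$ are partial isometries from $f$ to $\alpha^j(f)$, and both implement $\alpha^j$ on $K_l$. The homotopy from $y$ to $y'$ shows that $Y_l'^*Y_l$ lies in $U_0(K_l'\cap fCf)$. This relative commutant is a direct sum of corners of $C$. So it contains unitaries $h_0=f,h_1,\dots,h_l=Y_l'^*Y_l$ with $\|h_{j+1}-h_j\|\le4/l$.

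Put $z_{l,j}=Y_j'h_jY_j^*$. This is a unitary in $\alpha^j(f)C\alpha^j(f)$ which commutes with $\alpha^j(K_l)$. It is the unit of that corner for $j=0$ and for $j=l$. For $j<l$ we have
\[
\|z_{l,j+1}\,y\,\alpha^j(f)-y'z_{l,j}\|=\|Y'_{j+1}(h_{j+1}-h_j)Y_j^*\|\le4/m .
\]
The unitary
\[
z=(1_H-1_{F_1})+\sum_l\sum_{j=0}^{l-1}z_{l,j}\,1_{F_1}E_{l,j}
\]
commutes with $F_1$. The element $(zy-y'z)1_F$ is a sum of terms with mutually orthogonal sources $1_FE_{l,j}$ and mutually orthogonal ranges under $1_{F_1}E_{l,j+1}$. Each term has norm at most $4/m$. So $\|z(y1_F)z^*-y'1_F\|\le4/m$, and the first assertion follows on taking $m$ large. The second holds because the $*$-algebras generated by $F$ and $u1_F$ form a directed family with dense union in $B$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $A$ and $B$ be separable, stable, locally rigid $C^*$-algebras of real rank zero. Suppose that $\theta:B\to A$ is a homomorphism which induces an equivalence $\Pi(B)\to\Pi(A)$. Then $A\cong B$.
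\end{thm}
\begin{proof}
The kernel of $\theta$ contains no nonzero projection, so $\theta$ is injective. By \eqref{eq:diagrams}, composition with $\theta$ is a bijection on linkage classes for every block.

Fix finite sets $\Ff_A\subset A$ and $\Ff_B\subset B$, and $\e>0$. Choose $\rho:\Pp\to B$ and an $\e$-rigid set $\Ss$ with $\Ff_B\subset_\e\rho(\Ss)$. Let $\Ff$ be the union of $\Ff_A$ and the images under $\theta\rho$ of the generators of $\Pp$. Given $0<\delta<\e$, choose $\pi:\Pp'\to A$ and a $\delta$-rigid set $\Ss'$ with $\Ff\subset_\delta\pi(\Ss')$. The homomorphism $\pi$ is linked to one with values in $\theta(B)$. So there is a unitary $U_1\in\widetilde A$ with
\[
U_1\Ff U_1^*\subset_{2\delta}\theta(B).
\]
If $\delta$ is small enough, weak stability gives $\rho':\Pp\to B$ such that $\theta\rho'$ is linked to $\Ad U_1\circ\theta\rho$ and is within $\e$ of it on $\Ss$. Then $\rho'$ is linked to $\rho$. So there is a unitary $U_2\in\widetilde B$ such that $\Ad U_2\circ\rho'$ is within $\e$ of $\rho$ on $\Ss$.

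The unitary $U=\theta(U_2)U_1$ now satisfies $\|[U,\theta(b)]\|\le4\e$ for $b\in\Ff_B$, and $U\Ff_AU^*\subset_{2\e}\theta(B)$. By the one-sided approximate intertwining theorem \cite[Proposition~2.3.5]{R2}, the existence of such unitaries for all $\Ff_A$, $\Ff_B$ and $\e$ implies that $A\cong B$.
\end{proof}

\section{$K$-theory}\label{sec:K}

Let $\Yy$ be the class of finite wedges of circles, $2$-spheres and Moore spaces $S^1\cup_ke^2$, including the one-point space. We regard each as a CW complex with a single $0$-cell $*$.

\begin{dfn}
A \emph{standard system} is a sequence of algebras $A_n=\bigoplus_{v\in V_n}C(Y_v)\otimes\Kk$, with $V_n$ finite and $Y_v\in\Yy$, and of homomorphisms $A_n\to A_{n+1}$ of the following kind. The partial map from $v\in V_n$ to $w\in V_{n+1}$ is the stabilisation of
\[
g\mapsto(g\circ\lambda_1)\oplus\dots\oplus(g\circ\lambda_j)\oplus g(*)p ,
\]
where each $\lambda_i:Y_w\to Y_v$ is either constant or a pointed cellular map, and $p\in C(Y_w)\otimes\Kk$ is a projection. We require that either the \emph{multiplicity} $a=j+\operatorname{rank}p$ is at least $5n^2$, or $j=0$. We call the partial map \emph{active} if $a\ge5n^2$, and \emph{inactive} otherwise.
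\end{dfn}

\begin{thm}\label{thm:theta}
Let $A\neq0$ be the limit of a standard system, and suppose that $A$ has real rank zero. There are a Rokhlin module $M$ and a homomorphism $\theta:B(M)\to A$ which induces an equivalence $\Pi(B(M))\to\Pi(A)$.
\end{thm}

The rest of the section is devoted to the proof. We first describe $\Pi(A)$, then construct $M$, and finally construct $\theta$.

\subsection{The groupoid of projections}

For $Y\in\Yy$, let $\delta:C^1\to C^2$ be the cellular coboundary map. Let $\Gg(Y)$ be the following groupoid, which is strictly commutative under addition. Its objects are $0$ and the pairs $(q,c)$ with $q\ge1$ and $c\in C^2$. Each $b\in C^1$ gives a morphism $(q,c)\to(q,c+\delta b)$, and $0$ has only its identity morphism.

Since $BSU(q)$ is $3$-connected, vector bundles of rank $q$ over $Y$, and homotopy classes of isomorphisms between them, are determined by their determinants. A line bundle is obtained from the trivial bundle on the $1$-skeleton by clutching with winding numbers $c\in C^2$. Up to homotopy, an isomorphism of two such bundles is given by its winding numbers $b\in C^1$ on the $1$-cells. So rank and determinant give a symmetric monoidal equivalence $\Pi(C(Y)\otimes\Kk)\simeq\Gg(Y)$, compatible with cellular maps.

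Given a partial map of a standard system, let $\kappa=\sum_i\lambda_i^*$ be the induced map of cochains. It vanishes in the inactive case. Let $c_p\in C^2(Y_w)$ represent the first Chern class of $p$, with $c_p=0$ if $p=0$. The partial map then corresponds to the functor
\begin{equation}\label{eq:functor}
(q,c)\mapsto(aq,\ qc_p+\kappa c),\qquad b\mapsto\kappa b .
\end{equation}
Hence $\Pi(A)$ is equivalent to the limit $\Gg$ of the groupoids $\prod_{v\in V_n}\Gg(Y_v)$ under these functors. In particular $A$ has cancellation, and $K_1(A)=\varinjlim\bigoplus_v\ker\delta$.

\subsection{The module}

Put $s=t-1$. For $Y\in\Yy$ define
\[
T(Y)=\frac{(C^2\otimes R)\oplus(C^1\otimes R[s^{-1}])}{\{(\delta b,-b):b\in C^1\otimes R\}},\qquad M(Y)=R\oplus T(Y).
\]
The positive cone of $M(Y)$ consists of $0$ and the pairs $(f,\tau)$ with $f\ge0$ and $f\ne0$. There is an exact sequence
\begin{equation}\label{eq:T}
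0\to C^2\otimes R\to T(Y)\to C^1\otimes(R[s^{-1}]/R)\to0 .
\end{equation}
The group $R[s^{-1}]/R$ is free on $s^{-1},s^{-2},\dots$. So $T(Y)$ is torsion-free, and $M(Y)$ is directed and unperforated.

Expand $b\in C^1\otimes R[s^{-1}]$ as a Laurent series $\sum_jb_js^j$. If $\tau$ is the class of $(c,b)$, put
\[
\omega_0(f,\tau)=\big(f(1),\ c(1)+\delta b_0\big),\qquad\omega_1(f,\tau)=b_{-1}.
\]
These additive maps are well defined, and $\omega_0(tx)=\omega_0(x)+(0,\delta\omega_1(x))$. So for each $x\in M(Y)^+$ we have a morphism
\begin{equation}\label{eq:omega}
\omega_1(x):\omega_0(x)\to\omega_0(tx)
\end{equation}
in $\Gg(Y)$. Apply the snake lemma to multiplication by $s$ on \eqref{eq:T}. It shows that $\omega_1$ identifies the kernel of $s$ on $M(Y)$ with $\ker\delta$, and that $\omega_0$ identifies $T(Y)/sT(Y)$ with $\operatorname{coker}\delta$.

For each partial map at stage $n$ we choose $a(t)\in R^+$ with $a(1)=a$. In the inactive case, let $a(t)$ be the constant $a$. In the active case, take
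\begin{equation}\label{eq:wide}
a(t)=n\,a'(t)+(n+1)\,a'',\qquad a'(t)\ge\sum_{|i|\le n}t^i,\quad a''\in\NN\setminus\{0\}.
\end{equation}
This is possible because $a\ge5n^2$, and every integer not less than $n(n-1)$ is a nonnegative combination of $n$ and $n+1$. Define a positive module map
\[
\varphi_{wv}:M(Y_v)\to M(Y_w),\qquad\varphi_{wv}(f,\tau)=\big(a(t)f,\ c_p\otimes f+\kappa\tau\big).
\]
Let $M_n=\bigoplus_{v\in V_n}M(Y_v)$, let $\varphi_n=(\varphi_{wv})$, and put $M=\varinjlim(M_n,\varphi_n)$. The maps $\omega_0$ and $\omega_1$ intertwine $\varphi_{wv}$ with \eqref{eq:functor}. So they pass to the limit, and \eqref{eq:omega} is a morphism of $\Gg$ for every $x\in M^+$.

\begin{lem}\label{lem:module}
Let $\sim$ be the smallest additive congruence on $M^+$ such that $x\sim tx$ for all $x$.
\begin{enumerate}
\item The map $\omega_1$ restricts to an isomorphism $\ker(1-t)\to K_1(A)$.
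\item The map $\omega_0$ induces an isomorphism $M^+/{\sim}\to V(A)$.
\item $M$ is a Rokhlin module.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This holds at each finite stage.

(2) The map is well defined by \eqref{eq:omega}, and it is clearly onto. For injectivity, it suffices to take two nonzero positive elements of one summand $M(Y_v)$ with the same class in $V(C(Y_v))$, and to show that they become congruent in the limit. Writing the first coordinates as sums of monomials and translating each, we may assume that the elements are $(q,\tau)$ and $(q,\tau+s\sigma)$ with $q$ constant. If $q\ge2$, then
\begin{align*}
(q,\tau)&=(1,\sigma)+(q-1,\tau-\sigma)\sim(t,t\sigma)+(q-1,\tau-\sigma)\\
&=(t,0)+(q-1,\tau+s\sigma)\sim(q,\tau+s\sigma).
\end{align*}
If $q=1$, pass to the next stage. The images under an inactive $\varphi_{wv}$ are equal. The images under an active one have rank at least $2$, so the previous case applies.

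(3) We first check that each $\varphi_{wv}$ at stage $n$ has towers of height $n$. In the inactive case $\varphi_{wv}(f,\tau)$ depends only on $f$. Let $f_i$ be the part of $f$ in degrees congruent to $i$ modulo $n$, and take $\eta_{n,i}(f,\tau)=\varphi_{wv}(f_i,0)$ and $\eta_{n+1,i}=0$. In the active case take, for every $i$,
\begin{align*}
\eta_{n,i}(f,\tau)&=\big(a'(t)f,\ -c_p\otimes f-\kappa\tau\big),\\
\eta_{n+1,i}(f,\tau)&=\big(a''f,\ c_p\otimes f+\kappa\tau\big).
\end{align*}

The group $M$ is countable, directed and unperforated, and it is nonzero by (2). It remains to prove interpolation. Let $x_1,x_2\le y_1,y_2$ in some $M_n$. Choose $m\ge\max(n,2)$ such that the $R$-components of the four differences $y_j-x_i$ are supported in degrees $[-m,m]$, and pass to $M_m$. Every nonzero $a(t)$ has a nonzero constant term. So every nonzero component of a difference in $M_m$ still has a nonzero coefficient in degrees $[-m,m]$.

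It suffices to interpolate between the images under each $\varphi_{wv}$ with $v\in V_m$, and then add. If some $y_j-x_i$ vanishes at $v$, use the image of $x_i$. If $\varphi_{wv}$ is inactive, it factors positively through the lattice-ordered group $R$, and we interpolate there. In the remaining case, \eqref{eq:wide} shows that the images of all four differences have constant coefficient at least $2$. Let $g$ be the coefficientwise maximum of the $R$-components of the images of $x_1$ and $x_2$. Then $(g+1,0)$ lies strictly between the images of the $x_i$ and those of the $y_j$.
\end{proof}

\subsection{The homomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $B=B(M)$. By Lemma~\ref{lem:berg}, we can choose blocks $\Pp_k=\Pp(G_k,H_k,\alpha)$, with $H_k\subset G_{k+1}$ and $\bigcup_kG_k=D_\infty$, such that the generators of $\Pp_1,\dots,\Pp_k$ form a $2^{-k}$-rigid subset of $\Pp_{k+1}$. The universal property of the crossed product gives $B=\varinjlim\Pp_k$.

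Let $x_v,x_w\in M^+$ be the classes of the minimal projections of $G_k$ and $H_k$. The objects $\omega_0(x_w)$ and the morphisms $\omega_1(x_v):\omega_0(x_v)\to\omega_0(tx_v)$ form a diagram in $\Gg\simeq\Pi(A)$. By \eqref{eq:diagrams}, it is realised by some $\rho_k:\Pp_k\to A$. Restricting a homomorphism from $\Pp_{k+1}$ to $\Pp_k$ amounts to taking direct sums of the objects and morphisms of its diagram. Since $\omega_0$ and $\omega_1$ are additive, the restriction of $\rho_{k+1}$ is linked to $\rho_k$.

By rigidity, we can therefore conjugate the $\rho_k$ successively so that $\rho_{k+2}$ is within $2^{-k}$ of $\rho_{k+1}$ on the generators of $\Pp_1,\dots,\Pp_k$. The $\rho_k$ then converge to a homomorphism $\theta:B\to A$ whose restriction to each $\Pp_k$ is linked to $\rho_k$.

Consider the maps $M^+/{\sim}\to V(B)\to V(A)$. The first is onto by Proposition~\ref{prp:rr0}. The composite is bijective by Lemma~\ref{lem:module}(2). So $V(\theta)$ is an isomorphism, and $B$ has cancellation. Hence, in both $\Pi(B)$ and $\Pi(A)$, the automorphism group of a projection is the $K_1$-group of its corner, and this embeds in the $K_1$-group of the whole algebra.

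Now consider the unitary \eqref{eq:unitary}. Under $\theta$, the partial isometries $uf$ and $uf'$ correspond to $\omega_1(x)$ and $\omega_1(x')$, and $v$ corresponds to an identity morphism. So
\[
\theta_*[U(x,x')]=\omega_1(x-x').
\]
By \eqref{eq:index} and Lemma~\ref{lem:module}(1), $K_1(\theta)=\omega_1\circ\partial$ is an isomorphism. In particular, $\Pi(\theta)$ is faithful.

Finally, let $p\in D$ be a projection of class $x$, and let $b$ be an automorphism of $\omega_0(x)$. At some stage $n$ we have $x\in M_n^+$ and $b=(b_v)$, where $\delta b_v=0$, and $b_v=0$ whenever $x_v=0$. The element $\xi\in M_n$ with components $(0,b_v\otimes s^{-1})$ is fixed by $t$. It satisfies $\omega_1(\xi)=b$ and $0\le x+\xi\le2x$. So $U(x+\xi,x)$ lies in the ideal of $B$ generated by $p$, and its class comes from $K_1(pBp)$. This class maps to $b$. Hence $\Pi(\theta)$ is full, and is an equivalence.
\end{proof}

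\section{AH algebras}\label{sec:AH}

An \emph{AH algebra of bounded dimension} is the limit of a sequence of finite direct sums of algebras $PM_k(C(X))P$, where the $X$ are connected finite CW complexes of uniformly bounded dimension and the $P$ are projections. The connecting maps are arbitrary.

\begin{thm}\label{thm:main}
Let $A\neq0$ be an AH algebra of bounded dimension and real rank zero. The following are equivalent:
\begin{enumerate}
\item $K_1(A)$ is torsion-free;
\item $A\otimes\Kk\cong C^*(\Lambda)\otimes\Kk$ for some row-finite $2$-graph $\Lambda$ with no sources;
\item $A\otimes\Kk$ is a crossed product of an AF algebra by $\ZZ$.
\end{enumerate}
When these hold, $\Lambda$ can be chosen to be layered and to have principal path groupoid.
\end{thm}

We use two classification theorems. The first is for unital, separable, simple, infinite-dimensional $C^*$-algebras which have finite nuclear dimension and satisfy the UCT. These are classified by the Elliott invariant \cite{GLN, EGLN, TWW}. In real rank zero the traces correspond to the states on $K_0$, so the invariant reduces to $(K_0,K_0^+,[1],K_1)$.

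The second is \cite[Theorem~9.1]{DG}; see also \cite[Theorem~4.2]{AL1}. Write $\underline K(A)$ for the sum of the $K$-groups of $A$ with coefficients in $\ZZ$ and in all $\ZZ/k$. An element of $\underline K(A)$ is \emph{positive} if its $K_0$-component is the class of a projection, and the element comes from the ideal generated by that projection. Two AH algebras of bounded dimension and real rank zero are stably isomorphic if there is a graded order isomorphism between their groups $\underline K$ which commutes with the Bockstein operations.

The main step is to show that, when (1) holds, $A\otimes\Kk$ is the limit of a standard system and is locally rigid. We begin by extracting a statement about a single building block from the simple case.

\begin{lem}\label{lem:goodearl}
Let $Y\in\Yy$, let $\Ff\subset C(Y)\otimes\Kk$ be finite, and let $\e>0$. There is a homomorphism
\[
\Delta:C(Y)\to M_k(C(Y)),\qquad\Delta(g)=\operatorname{diag}(g,g(y_2),\dots,g(y_k)),
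\]
such that:
\begin{enumerate}
\item $(\Delta\otimes\id)(\Ff)\subset_\e\rho(\Ss)$ for some $\e$-rigid subset $\Ss$ of a block $\Pp$ and some $\rho:\Pp\to M_k(C(Y))\otimes\Kk$; and
\item each self-adjoint element of $(\Delta\otimes\id)(\Ff)$ is within $\e$ of a self-adjoint element with finite spectrum.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a sequence $(z_n)$ in $Y$ all of whose tails are dense. Let $A_Y$ be the limit of matrix algebras over $C(Y)$ under the maps $g\mapsto\operatorname{diag}(g,g(z_n),\dots,g(z_n))$ of multiplicity $5n^2$. By \cite{Gd}, $A_Y$ is simple and has real rank zero. Its stabilisation is the limit of a standard system, so Theorem~\ref{thm:theta} gives $\theta:B(M)\to A_Y\otimes\Kk$.

Choose a projection $p\in B(M)$ with $\theta(p)$ equivalent to $1_{A_Y}$. The algebra $B(M)$ is simple, because it has real rank zero and $V(B(M))\cong V(A_Y)$. It satisfies the UCT, and has finite nuclear dimension by Proposition~\ref{prp:rr0}. So $pB(M)p\cong A_Y$ by the first classification theorem. Hence $A_Y\otimes\Kk\cong B(M)$ is locally rigid, by Lemma~\ref{lem:berg}.

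Thus the approximations in (1) and (2) can be made in $A_Y\otimes\Kk$. By weak stability, they can be made at a finite stage. The map from the first stage to that stage is unitarily equivalent to a map $\Delta$ of the stated form.
\end{proof}

For a connected finite complex $X$ with base point $*$, write $J(X)=C_0(X\setminus\{*\})$, so that $C(X)$ is $KK$-equivalent to $\CC\oplus J(X)$. The class of a homomorphism $C(X)\otimes\Kk\to C(X')\otimes\Kk$ is given by a triple
\[
(a,c,\kappa)\in\NN\times K_0(J(X'))\times KK(J(X),J(X')),
\]
in which $a$ is the multiplicity. The component in $KK(J(X),\CC)$ vanishes, because finite-dimensional representations of $C(X)$ are homotopic to multiples of evaluation at $*$. The next lemma is a well-known consequence of real rank zero (compare \cite{EG}).

\begin{lem}\label{lem:dichotomy}
Let $A_n=\bigoplus_vC(X_v)\otimes\Kk$ be a system whose limit has real rank zero. Fix $n$ and $L$. For all large $m$, each partial map of $A_n\to A_m$ has $a\ge L$ or $\kappa=0$.
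\end{lem}
\begin{proof}
Fix a summand of $A_n$, embed its spectrum $X$ in some $\RR^N$, and let $g_1,\dots,g_N$ be the coordinate functions. Choose $\e>0$ such that every subset of $X$ of diameter at most $2\e L\sqrt N$ is contractible in $X$. For large $m$, the image in $A_m$ of each $g_i\otimes e_{11}$ is within $\e$ of a self-adjoint element with finite spectrum, in the corner determined by the image of $1\otimes e_{11}$.

Let $\psi:C(X)\to p(C(X')\otimes\Kk)p$ be the unital homomorphism given by a partial map with $a<L$. Since $X'$ is connected, an element of the range algebra with finite spectrum has fewer than $L$ spectral values. So the spectrum of each $\psi(g_i)$ is covered by disjoint closed intervals of length at most $2\e L$. Hence $\psi$ factors through $C(S)$, where $S\subset X$ is a finite disjoint union of closed sets of diameter at most $2\e L\sqrt N$. The inclusion $S\to X$ is null-homotopic, so $\psi$ is homotopic to $g\mapsto g(*)p$.
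\end{proof}

\begin{lem}\label{lem:KK}
\begin{enumerate}
\item For each connected finite complex $X$, there are $Y\in\Yy$ and $\varrho\in KK(J(X),J(Y))$ such that every class in $KK(J(X),C)$, for any separable $C$, which annihilates the torsion of $K_1(J(X))$ factors through $\varrho$.
\item Let $Y,Y'\in\Yy$, and let $Y$ have $\ell\ge1$ wedge summands (a point counts as one). Every class in $KK(J(Y),J(Y'))$ is a sum of $\ell$ classes induced by pointed cellular maps $Y'\to Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the UCT, we may assume that $X$ is a wedge of spaces $S^1$, $S^2$, $S^1\cup_ke^2$ and $S^2\cup_ke^3$. Let $Y$ be its $2$-skeleton, and let $\varrho$ be restriction. The ideal $C_0(X\setminus Y)$ is a sum of copies of $C_0(\RR^3)$, and its $K_1$-group maps into the torsion of $K_1(J(X))$. So the claim follows from the exact sequence for $KK(\,\cdot\,,C)$.

(2) By additivity, and since maps from a wedge can be defined on each summand separately, we may assume that $Y$ and $Y'$ each have one summand. By the UCT, the nonzero groups arise in the following cases, and each of their elements is induced by one map. For $Y'=Y=S^1$ or $S^2$, use a map of the appropriate degree. For $Y'=S^1$ and $Y=S^1\cup_ke^2$, the group is $\ZZ/k$; use a map into the $1$-cell. For $Y'=S^1\cup_le^2$ and $Y=S^2$, the group is $\ZZ/l$; collapse the $1$-cell and follow by a map of the appropriate degree. For $Y'=S^1\cup_le^2$ and $Y=S^1\cup_ke^2$, the group is $\operatorname{Hom}(\ZZ/k,\ZZ/l)$; use a map of degree $j$ on the $1$-cell and $i$ on the $2$-cell, where $ki=lj$.
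\end{proof}

\begin{prop}\label{prp:standard}
Let $A$ be an AH algebra of bounded dimension and real rank zero with $K_1(A)$ torsion-free. Then $A\otimes\Kk$ is locally rigid, and is the limit of a standard system.
\end{prop}
\begin{proof}
Write $A\otimes\Kk=\varinjlim(A_n,\phi_n)$, where $A_n=\bigoplus_vC(X_v)\otimes\Kk$ and $\dim X_v\le d$, with $d\geq2$. For each $v$, take $Y_v$ and $\varrho_v$ from Lemma~\ref{lem:KK}(1), and let $\ell_v$ be the number of wedge summands of $Y_v$. Put $A_n'=\bigoplus_vC(Y_v)\otimes\Kk$. We telescope the given system and define maps $\phi_n':A_n'\to A_{n+1}'$ by induction.

Suppose that the first $n$ stages have been chosen. Fix dense sequences in each of $A'_1,\dots,A_n'$ and in their self-adjoint parts, keeping those fixed earlier. Let $\Ff_n\subset A_n'$ consist of the images of the first $n$ terms of all these sequences. Apply Lemma~\ref{lem:goodearl}, with $\e=1/n$, to the components of $\Ff_n$. This gives maps $\Delta_v$ of sizes $k_v$. Let $L$ exceed $5n^2$, $d$ and every $k_v\ell_v$.

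Now choose the next stage so far along that Lemma~\ref{lem:dichotomy} applies for $L$, and that $\phi_n$ annihilates the torsion of $K_1(A_n)$. The latter is possible because this torsion subgroup is finite and $K_1(A)$ is torsion-free. Let $(a,c,\kappa)$ be the class of the partial map from $v$ to $w$. Write $\kappa=\kappa'\circ\varrho_v$, taking $\kappa'=0$ if $\kappa=0$. We define a partial map of $\phi_n'$ with class $(a,\varrho_wc,\varrho_w\circ\kappa')$ as follows.

If $a<L$, use $g\mapsto g(*)p$, where $p$ has rank $a$ and reduced class $\varrho_wc$. Such a $p$ exists because $\dim Y_w\le2$, and because $c=0$ when $a=0$. If $a\ge L$, Lemma~\ref{lem:KK}(2) gives a homomorphism $\psi(g)=\bigoplus_{i=1}^{\ell_v}g\circ\lambda_i$ realising $\varrho_w\circ\kappa'$. Use
\[
g\mapsto(\psi\otimes\id)(\Delta_v(g))\oplus g(*)p,
\]
where $p$ has rank $a-k_v\ell_v\ge1$ and reduced class $\varrho_wc$.

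The result is a standard system; let $A'$ be its limit. Each $\phi_n'$ factors through the stabilisation of $\bigoplus_v(\Delta_v\oplus\operatorname{ev}_*)$. Finite-dimensional algebras are blocks in which every finite set is rigid, and rigidity passes to direct sums. So the choice of the $\Delta_v$ ensures that $A'$ is locally rigid and has real rank zero.

It remains to show that $A'\cong A\otimes\Kk$. Let $P_n\in KK(A_n,A_n')$ be the sum of the classes $\id_\CC\oplus\varrho_v$. Let $Q_n\in KK(A_n',A_{n+1})$ have partial classes $(a,c,\kappa')$. Then $[\phi_n]=Q_n\circ P_n$ and $[\phi_n']=P_{n+1}\circ Q_n$. These classes therefore induce a graded isomorphism $\underline K(A)\cong\underline K(A')$ which commutes with the Bockstein operations.

Call an element of $\underline K(A_n)$ or $\underline K(A_n')$ \emph{strict} if, in each summand, it is either zero or has a $K_0$-component of positive rank. The classes $P_n$ and $Q_n$ preserve strictness. We claim that in either limit the positive elements are exactly the images of strict elements.

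The ideal generated by a projection is the limit of the summands in which its images are nonzero. So every positive element is the image of a strict one. Conversely, consider the $K_0$-component of a strict element in one summand. A partial map with $a\ge L$ takes it to zero or to a class of rank at least $d$, which is the class of a projection. A partial map with $a<L$ takes it to a nonnegative multiple of the class of a projection. So at the next stage the $K_0$-component is the class of a projection, and the element vanishes in every summand where this projection does. This proves the claim.

Our isomorphism is thus an order isomorphism, and \cite{DG} gives $A'\cong A\otimes\Kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). By Proposition~\ref{prp:standard} and Theorem~\ref{thm:theta}, the algebra $A\otimes\Kk$ is locally rigid, and there is a homomorphism $B(M)\to A\otimes\Kk$ inducing an equivalence on $\Pi$. The algebra $B(M)$ has real rank zero and is locally rigid, by Proposition~\ref{prp:rr0} and Lemma~\ref{lem:berg}. So Theorem~\ref{thm:rigid} gives
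\[
A\otimes\Kk\cong B(M)\cong C^*(\Lambda)\otimes\Kk .
\]
This $\Lambda$ is layered, and its path groupoid is principal by Lemma~\ref{lem:principal}.

(2)$\Rightarrow$(3). Here $C^*(\Lambda)$ is stably finite and has real rank zero. Suppose that $\mu$ is a cycle of degree $(j,j)$ at a vertex $v$, with $j\ge1$. Finiteness gives $s_\mu s_\mu^*=s_v$, so $\mu\mu\cdots$ is the only infinite path with range $v$. Then $s_vC^*(\Lambda)s_v$ is the $C^*$-algebra of the isotropy group of this path, which is a nonzero subgroup of $\ZZ^2$. This contradicts real rank zero. So the directed graph $E$ with vertices $\Lambda^0$ and edges $\Lambda^{(1,1)}$ has no cycles, and $C^*(E)$ is AF.

Let $\Gamma'$ be the skew product of $\Lambda$ by $\lambda\mapsto d(\lambda)_1-d(\lambda)_2$. Since $\Lambda$ has no sources, the corner of $C^*(\Gamma')$ determined by the vertices $\Lambda^0\times\{0\}$ is full. By the Cuntz--Krieger relations, this corner is spanned by the $s_\mu s_\nu^*$ in it whose paths have degrees in $\NN(1,1)$. So it is a quotient of $C^*(E)$. Hence $C^*(\Gamma')$ is AF, and $C^*(\Lambda)\otimes\Kk\cong C^*(\Gamma')\rtimes\ZZ$ by \cite[Theorem~5.7]{KP}.

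(3)$\Rightarrow$(1). The Pimsner--Voiculescu sequence embeds $K_1(A)$ in the $K_0$-group of the AF algebra.
\end{proof}

\begin{cor}
Let $A$ satisfy the conditions of Theorem~\ref{thm:main}. Then $A$ is isomorphic to the $C^*$-algebra of a principal ample groupoid. In particular, it has a $C^*$-diagonal with totally disconnected spectrum.
\end{cor}
\begin{proof}
Take an increasing approximate unit of projections for $A$. By Proposition~\ref{prp:rr0}, each successive difference is equivalent in $C^*(\Lambda)\otimes\Kk$ to a finite direct sum of vertex projections. So $A$ is isomorphic to the corner determined by a sum of projections $s_v\otimes e_{jj}$ with distinct $j$. This corner is the $C^*$-algebra of an open reduction of the stabilised path groupoid, which is principal.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Limits of circle and torus algebras]
A torus has free $K$-theory. So Theorem~\ref{thm:main} applies to every limit of real rank zero of finite direct sums of matrix algebras over tori of bounded dimension, whatever the connecting maps. This covers all A$\TT$ algebras of real rank zero. In particular, it covers the higher-rank Bunce--Deddens algebras of \cite[Section~6.4]{KPS}, which were modelled there by $3$-graphs. Some of these have no rank-2 Bratteli diagram, but all of them have $2$-graph models.
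\end{example}

\begin{example}[Accumulating elementary quotients]
Let $A_n=(C(\TT)\oplus\CC^n)\otimes\Kk$. Map the circle summand to the next circle summand by $g\mapsto g(z^3)$ together with enough point evaluations to give real rank zero, with total multiplicity $a_n$ a power of $2$. Map it to the new copy of $\CC$ by evaluation at $1$, and map each old copy of $\CC$ to itself. The limit is an extension of the simple algebra discussed in the introduction by $\bigoplus_n\Kk$.

The module $M$ has infinitely many quotients equal to $R$. The generator $(1,0)$ of the first circle summand has images $a_1(t)\cdots a_{n-1}(t)$ in them. By \eqref{eq:wide}, the supports of these polynomials exhaust $\ZZ$. So $t$ moves atoms freely in every elementary quotient, and yet all translates of the generator overlap in the limit. This overlap is what allows Riesz interpolation in the presence of the $t$-invariant elements which carry $K_1=\ZZ[\frac13]$.
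\end{example}

\begin{example}[Torsion]
The $K_1$-group of a two-dimensional complex is free. So every AH algebra of real rank zero built from such complexes has a $2$-graph model, and its $K_0$-group may have torsion. This includes the examples by which Gong \cite{Go} showed that ordered graded $K$-theory does not classify non-simple AH algebras of real rank zero.

On the other hand, the construction in the proof of Lemma~\ref{lem:goodearl}, applied to $S^2\cup_ke^3$ with $k\ge2$, gives an AH algebra of real rank zero with $K_1=\ZZ/k$. By Theorem~\ref{thm:main}, it has no $2$-graph model. Our methods do not decide which algebras with torsion in $K_1$ have models of rank three or more.
\end{example}

\end{document}
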